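\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\rs}{{\restriction}}
\newcommand{\cat}{{}^\frown}
\let\emptyset=\varnothing

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\title[$G_\delta$-subspaces of base-compact spaces]{$G_\delta$-subspaces of base-compact spaces, and of products of ray-, branch- and end spaces, are subcompact}
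\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is an old question whether de Groot's subcompactness passes to $G_\delta$-subspaces. We give a positive answer whenever the ambient space has a base that is complete for centered families. More precisely, a $G_\delta$-subspace $Y$ of a regular space $X$ is subcompact if
\begin{enumerate}
\item $X$ is base-complete, or
\item $X$ is base-compact and $Y$ is dense.
\end{enumerate}
This covers all $G_\delta$-subspaces of arbitrary products of end spaces of graphs, of ray- and branch spaces of order trees, and of Polish spaces. We also show that the branch spaces of order trees are exactly the non-empty subcompact non-archimedean spaces.
\end{abstract}

\maketitle

\section{Introduction}

End spaces of infinite graphs need not be metrizable, or even \v{C}ech-complete. Nevertheless they are complete in a strong sense. Kurkofka and Pitz \cite{KP} represented them as ray spaces of special order trees, and Pitz \cite{Pitz} showed that the ray space and the branch space of any order tree have a base in which every centered subfamily has a common point. A condition of the same kind is the key to his solution of Diestel's problem \cite{Diestel} of characterising end spaces.

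Such conditions on a base are known as the Amsterdam properties. They were introduced by de Groot and his collaborators \cite{dG,AdGM} as forms of completeness that imply the Baire property and are preserved by arbitrary products; see the surveys \cite{AL,BL2}. In contrast to complete metrizability and \v{C}ech-completeness, however, it is unclear what remains of them in a $G_\delta$-subspace. This question goes back to de Groot's work of 1963, and it is the subject of this paper.

We recall the definitions. A family of sets is \emph{centered} if any finitely many of its members have a common point. A \emph{filter base} is a non-empty family of non-empty sets in which the intersection of any two members contains a member. It is \emph{regular} if every member contains the closure of a member. A \emph{cluster point} of a family is a point in the closure of each of its members. A regular $T_1$-space is
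\begin{itemize}
\item \emph{base-complete} if it has a base whose centered subfamilies all have non-empty intersection,
\item \emph{base-compact} if it has a base whose centered subfamilies all have a cluster point, and
\item \emph{subcompact} if it has a base in which every regular filter base has non-empty intersection.
\end{itemize}
Each of these properties implies the next.

Two kinds of results on $G_\delta$-subspaces have been published. The first weakens the conclusion: $G_\delta$-subspaces of subcompact spaces are domain representable (Bennett and Lutzer \cite{BL1}). That property is strictly weaker than subcompactness (Fleissner and Yengulalp \cite{FY}). The second restricts the spaces, mostly to particular $G_\delta$-subspaces of compact spaces. Subcompactness is known for dense $G_\delta$-subspaces of Cantor cubes, through a result on products of discrete spaces \cite{FTY}, and for $G_\delta$-subspaces of dyadic compacta \cite{vMT} and of Eberlein compacta \cite{NTY}. It is also known for \v{C}ech-complete spaces that have a dense $\sigma$-compact subspace \cite{vMT}, are generalized ordered \cite{FY}, or are monotonically normal \cite{OV}. Our main result makes no assumption of this sort, and does not need the ambient space to be compact.

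\begin{thm}\label{thm_main}
Let $Y$ be a $G_\delta$-subspace of a regular space $X$. Then $Y$ is subcompact in each of the following cases:
\begin{enumerate}
\item $X$ is base-complete,
\item $X$ is base-compact and $Y$ is dense in $X$.
\end{enumerate}
\end{thm}

Since base-completeness and base-compactness are productive, the theorem has a wide range:
\begin{enumerate}[label=(\roman*)]
\item \emph{Every $G_\delta$-subspace of a Tychonoff or box product of ray spaces, branch spaces and end spaces is subcompact} (Corollary~\ref{cor_trees}). For a single end space this follows from the recent theorem of Aurichi, Boska, Giacopello and Magalh\~aes J\'unior \cite{ABGM} that its $G_\delta$-subspaces are again end spaces. That route is not available for ray spaces of arbitrary trees, or for products.
\item \emph{Every dense $G_\delta$-subspace of a Tychonoff or box product of completely metrizable and locally compact Hausdorff spaces is subcompact} (Corollary~\ref{cor_metric}).
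\item \emph{Every $G_\delta$-subspace of a product of Polish spaces, such as $\mathbb R^\kappa$, is subcompact} (Corollary~\ref{cor_polish}).
\end{enumerate}
For compact $X$, Theorem~\ref{thm_main} specialises to the subcompactness of \v{C}ech-complete spaces. The spaces in (i)--(iii) are in general far from that case. For instance, $\mathbb R^{\omega_1}$ has no non-empty compact $G_\delta$-subset, so none of its dense subspaces is \v{C}ech-complete.

Both parts of Theorem~\ref{thm_main} follow from an internal criterion, which combines base-compactness with Frol\'{\i}k's complete sequences of covers \cite{Frolik}. Given open covers $\cU_0,\cU_1,\ldots$ of a space, call a family $\cA$ \emph{Cauchy} if it is centered and, for every $n$, some member of $\cA$ is contained in a member of $\cU_n$.

\begin{thm}\label{thm_criterion}
Suppose that a regular space $Y$ has a base $\cW$ and open covers $\cU_0,\cU_1,\ldots$ such that every Cauchy subfamily of $\cW$ has a cluster point. Then $Y$ has a base in which every filter base has a cluster point. In particular, $Y$ is subcompact.
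\end{thm}

The required base cannot in general be selected from $\cW$ (Example~\ref{ex_laver}). We build it from unions of infinitely many members of $\cW$, arranged like the teeth of a comb along a branch of a tree of open sets. The sizes of the teeth are ordinals that can only decrease when the comb shrinks, so they stabilise along every filter base. We choose these sizes so that they spell out a second branch, which runs through the first tooth. This second branch then converges along the filter base and leads to a cluster point.

Our second result concerns the spaces with a \emph{nested} base, one in which any two members are disjoint or comparable. Hausdorff spaces with such a base are called \emph{non-archimedean}, and they are the subspaces of branch spaces \cite[Theorem~2.10]{Nyikos}. Nyikos asked for a topological characterisation of the branch spaces themselves, and Pitz \cite[\S3.6]{Pitz} showed that they are the spaces with one base that is both nested and complete. We show that the two requirements can be separated, just as in de Groot's theorem \cite{dG} that subcompact metrizable spaces are completely metrizable.

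\begin{thm}\label{thm_branch}
The following are equivalent for a non-empty space $X$:
\begin{enumerate}
\item $X$ is homeomorphic to the branch space of a \textnormal{[}special\textnormal{]} tree,
\item $X$ is subcompact and embeds into the branch space of a \textnormal{[}special\textnormal{]} tree.
\end{enumerate}
In particular, the branch spaces are exactly the non-empty subcompact non-archimedean spaces.
\end{thm}

Theorem~\ref{thm_main} does not treat ambient spaces that are merely subcompact, since our proof uses centered families in an essential way. In particular, we leave open whether dense $G_\delta$-subspaces of subcompact spaces are always subcompact.

\section{Complete bases and trees of open sets}

\subsection{Filter bases}

Call a family $\cP$ of non-empty open sets \emph{clustering} if every filter base contained in $\cP$ has a cluster point. A cluster point of a regular filter base lies in all its members, so a regular space with a clustering base is subcompact. Recall that $\cP$ is a \emph{$\pi$-base} if every non-empty open set contains a member of $\cP$.

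A \emph{tail} of a filter base $\cF$ is a subfamily of the form $\{U'\in\cF\colon U'\subseteq U\}$ with $U\in\cF$. A subfamily of $\cF$ is \emph{cofinal} if it meets every tail. The following facts are immediate, and we use them freely.
\begin{itemize}
\item Any finitely many tails contain a common tail. Hence every tail is cofinal, and if $\cF$ is a union of finitely many subfamilies, then one of them is cofinal.
\item A cofinal subfamily of $\cF$ is a filter base with the same cluster points as $\cF$.
\item If $f$ maps $\cF$ to a well-ordered set and is \emph{monotone}, meaning that $U'\subseteq U$ implies $f(U')\le f(U)$, then $f$ is constant on a tail.
\end{itemize}

\subsection{An example}

If $Y=\bigcap_n O_n$ is a $G_\delta$-subspace of a base-complete space, a filter base of basic sets may converge to a point outside some $O_n$. One might hope to prevent this by thinning out the base. The next example, a standard fusion argument for Laver trees, shows that this can fail. It is not used later.

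\begin{exmp}\label{ex_laver}
Fix a free ultrafilter $\mathfrak u$ on $\omega$. A \emph{Laver tree with stem $s$} is a set $L\subseteq\omega^{<\omega}$ that is closed under initial segments, contains $s$, consists of nodes comparable with $s$, and satisfies $\{i\colon t\cat i\in L\}\in\mathfrak u$ for all $t\in L$ extending $s$. Let $\langle L\rangle$ consist of all $x\in\omega^{\le\omega}$ that extend $s$ and have all their finite initial segments in $L$.

The sets $\langle L\rangle$ form a clopen base for a Hausdorff topology on $X=\omega^{\le\omega}$. The stems of a centered subfamily form a chain, whose union lies in every member of that subfamily. So $X$ is base-complete, and $Y=\omega^\omega$ is a dense $G_\delta$-subspace. However, no base for $Y$ consisting of sets $\langle L\rangle\cap Y$ witnesses that $Y$ is subcompact.
\end{exmp}

\begin{proof}
Let $\cL$ be the family of Laver trees corresponding to such a base. Suppose that for every $s$ there is a Laver tree $L^s$ with stem $s$ that contains no member of $\cL$ with stem $s$. The nodes $t$ that belong to $L^s$ for all initial segments $s$ of $t$ form a Laver tree. It contains some $L'\in\cL$, say with stem $s$, and then $L'\subseteq L^s$, a contradiction.

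So for some $s$, every Laver tree with stem $s$ contains a member of $\cL$ with stem $s$. Choose $L_0\supseteq L_1\supseteq\cdots$ in $\cL$, all with stem $s$, such that $s\cat n\notin L_n$. The clopen sets $\langle L_n\rangle\cap Y$ form a regular filter base with empty intersection.
\end{proof}

\subsection{A tree of open sets}\label{sec_tree}

From here to the end of Section~\ref{sec_proof}, fix $Y$, $\cW$ and $\cU_0,\cU_1,\ldots$ as in Theorem~\ref{thm_criterion}. We may assume that $Y\neq\emptyset$ and $\emptyset\notin\cW$.

We begin with a well-ordered sieve, a standard tool in the theory of \v{C}ech-complete spaces and their images \cite{CCN,Michael}. Recursively define a tree $S$ of finite sequences of ordinals and open sets $G_t$ for $t\in S$. Put $G_\emptyset=Y$. If $t\in S$ has length $n$, let
\[
(G_{t\cat\alpha}\colon\alpha<\kappa_t)
\]
enumerate all $W\in\cW$ such that $\cl W\subseteq G_t$ and $W$ is contained in a member of $\cU_n$. The nodes $t\cat\alpha$ with $\alpha<\kappa_t$ are the \emph{successors} of $t$ in $S$. By regularity, the sets $G_{t\cat\alpha}$ cover $G_t$. Note that for $t$ of length $n$ and every $j<n$, the set $G_t$ is contained in a member of $\cU_j$.

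Write $S_n$ for the $n$th \emph{level} of $S$, the set of nodes of length $n$. It is well-ordered by the lexicographic order $<$. The words `least', `largest' and `order type' refer to this order, whereas `extends' and `comparable' refer to the tree order. For $t\in S_n$ put
\[
P_t=G_t\setminus\bigcup\{G_s\colon s\in S_n,\ s<t\}\qquad\text{and}\qquad Q_t=\operatorname{int}P_t .
\]

\begin{lemma}\label{lem_strata}
\begin{enumerate}
\item For every $n$, the sets $P_t$ with $t\in S_n$ are disjoint and cover $Y$.
\item If $t$ extends $s$, then $P_t\subseteq P_s$. If $s$ and $t$ are incomparable, then $P_s\cap P_t=\emptyset$.
\item For every $n$, every non-empty open set meets $Q_t$ for some $t\in S_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) holds because the sets $G_t$ with $t\in S_n$ cover $Y$.

For (2), let $y\in P_s$ with $s\in S_n$. Then $y\in G_{s\cat\alpha}$ for some $\alpha$, and $y\notin G_{s'\cat\beta}$ whenever $s'<s$. So the least $t\in S_{n+1}$ with $y\in G_t$ is a successor of $s$. Together with (1), this gives both claims.

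For (3), let $t\in S_n$ be least such that $G_t$ meets the given open set $V$. Then the open set $V\cap G_t$ lies in $P_t$.
\end{proof}

For a non-empty open set $V$ define
\[
T(V)=\{t\in S\colon V\cap Q_t\neq\emptyset\}.
\]
By Lemma~\ref{lem_strata}, this set is closed under initial segments, and each of its nodes has a successor in it. Clearly $V'\subseteq V$ implies $T(V')\subseteq T(V)$. For $t\in T(V)$, the tree $T(V\cap Q_t)$ consists of the nodes of $T(V)$ that are comparable with $t$. A \emph{branch} of $T(V)$ is an infinite sequence $x$ with $x\rs n\in T(V)$ for all $n$.

Say that an open set $U$ is \emph{basic along} $x$ if there are $n\in\omega$ and $W\in\cW$ with
\[
U\cap Q_{x\rs n}\subseteq W\subseteq U .
\]

\begin{lemma}\label{lem_cluster}
Let $\cF$ be a filter base of open sets, and let $x$ be a branch of $T(U)$ for all $U\in\cF$. If the members of $\cF$ that are basic along $x$ are cofinal, then $\cF$ has a cluster point.
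\end{lemma}

\begin{proof}
We may assume that every $U\in\cF$ is basic along $x$, witnessed by $n_U$ and $W_U$. We claim that
\[
\cA=\{W_U\colon U\in\cF\}\cup\{G_{x\rs n}\colon n\geq1\}\subseteq\cW
\]
is centered. Given $U_1,\ldots,U_k\in\cF$ and $n\geq n_{U_1},\ldots,n_{U_k}$, choose $U\in\cF$ contained in all $U_i$. The non-empty set $U\cap Q_{x\rs n}$ lies in every $W_{U_i}$, and in $G_{x\rs j}$ for all $j\le n$. This proves the claim.

So $\cA$ is Cauchy and has a cluster point. As $W_U\subseteq U$, this is a cluster point of $\cF$.
\end{proof}

\section{Constructing a clustering base}\label{sec_proof}

\subsection{Narrow and wide sets}

We first construct a clustering $\pi$-base, working in two kinds of open sets. Call a non-empty open set $V_0$ \emph{narrow} if all levels of $T(V_0)$ are finite. Call it \emph{wide} if it has no narrow subset and $|T(V)|=|T(V_0)|$ for all non-empty open $V\subseteq V_0$. Every non-empty open set has a narrow or a wide subset: if there is no narrow one, minimise $|T(V_0)|$.

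\begin{lemma}\label{lem_narrow}
If $V_0$ is narrow, then $\{W\in\cW\colon W\subseteq V_0\}$ is clustering.
\end{lemma}

\begin{proof}
Let $\cF$ be a filter base in this family. For each $n$, the finite non-empty sets $T(U)\cap S_n$ with $U\in\cF$ are directed downwards by inclusion, so they have a common element. By K\H{o}nig's lemma, the trees $T(U)$ have a common branch. Members of $\cW$ are basic along every branch, so Lemma~\ref{lem_cluster} applies.
\end{proof}

\begin{lemma}\label{lem_wide}
Let $V_0$ be wide and $\mu=|T(V_0)|$. Let $V\subseteq V_0$ be non-empty and open, and let $s\in T(V)$.
\begin{enumerate}
\item There are arbitrarily long nodes of $T(V)$ that extend $s$ and have infinitely many successors in $T(V)$.
\item For every ordinal $\xi<\mu$ and all sufficiently large $d$, there is a subset of $T(V)\cap S_d$ of order type $\xi+1$ whose nodes all extend $s$.
\end{enumerate}
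\end{lemma}

\begin{proof}
The tree $T'=T(V\cap Q_s)$ has size $\mu$ and has an infinite level. Just below its first infinite level lies a node with infinitely many successors, and this node extends $s$. Since we may first replace $s$ by any longer node of $T'$, we obtain (1).

For (2), observe that some infinite level of $T'$ has cardinality greater than $|\xi|$. This is clear for finite $\xi$. For infinite $\xi$, we would otherwise have $|T'|\le|\xi|<\mu$. This level has a subset of order type $\xi+1$, and its nodes extend $s$. Extending each of them to a single node of $T'$ on any given higher level preserves the order type.
\end{proof}

\subsection{Combs}

In this subsection, fix a wide set $V_0$, put $\mu=|T(V_0)|$, and fix an injection $e\colon T(V_0)\to\mu$. Storing information in the choice of a small open set is a familiar device from the Banach--Mazur game \cite{GT}. Here the information has to survive the passage to an arbitrary smaller set of the same form, which is the purpose of condition (C3) below.

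\begin{defn}
A non-empty open set $U\subseteq V_0$ is a \emph{comb} if $T(U)$ has branches $r$ and $\varrho$ with the following properties. For $m\in\omega$, write $L_m$ for the set of successors of $r\rs m$ in $T(U)$ other than $r\rs(m+1)$.
\begin{enumerate}[label=(C\arabic*)]
\item For every $n$, the largest node of $T(U)\cap S_n$ is $r\rs n$.
\item $U$ is basic along every branch of $T(U)$ other than $r$.
\item The set $M=\{m\colon L_m\neq\emptyset\}$ is infinite, and for every $m\in M$,
\[
|L_m|=1+|\{i<m\colon i\notin M\}| .
\]
\item Let $m_0<m_1<\cdots$ enumerate $M$, and let $\ell_k$ be the least node of $L_{m_k}$. Then $\varrho$ extends $\ell_0$, and for every $k\geq1$ the set of nodes of $T(U)$ of length $m_{k+1}$ that extend $\ell_k$ has order type $e(\varrho\rs k)+1$.
\end{enumerate}
\end{defn}

All these objects are determined by $U$. We write $r_U$, $\varrho_U$, $M(U)$ and $L_m(U)$ when several combs are involved.

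\begin{lemma}\label{lem_combs_exist}
Every non-empty open set $V\subseteq V_0$ contains a comb.
\end{lemma}

\begin{proof}
We choose nodes $s_0,s_1,\ldots$ of $T(V)$, of lengths $m_0<m_1<\cdots$, each having infinitely many successors in $T(V)$. Lemma~\ref{lem_wide}(1) provides $s_0$.

Suppose that $s_k$ has been chosen, and note that $m_k\geq k$. Select $2+m_k-k$ successors of $s_k$ in $T(V)$. Let $s_k^+$ be the largest of them, let $K_k$ be the set of the others, and let $\ell_k$ be the least node of $K_k$. Continue as follows.
\begin{itemize}
\item If $k=0$, put $A_0=\{\ell_0\}$. Choose $W_{\ell_0}\in\cW$ inside $V\cap Q_{\ell_0}$, and choose a branch $\varrho$ of $T(W_{\ell_0})$. Then $\varrho$ extends $\ell_0$. By Lemma~\ref{lem_wide}(1), choose $s_1$ extending $s_0^+$.
\item If $k\geq1$, use Lemma~\ref{lem_wide}(1) to choose $s_{k+1}$ extending $s_k^+$, of length $m_{k+1}$ so large that Lemma~\ref{lem_wide}(2) yields a set $A_k\subseteq T(V)\cap S_{m_{k+1}}$ of nodes extending $\ell_k$ with order type $e(\varrho\rs k)+1$.
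\end{itemize}
The nodes in
\[
A=\bigcup_{k\in\omega}\big(A_k\cup(K_k\setminus\{\ell_k\})\big)
\]
are pairwise incomparable. For every $t\in A\setminus\{\ell_0\}$ choose $W_t\in\cW$ inside $V\cap Q_t$. Put
\[
U=\bigcup_{t\in A}W_t\qquad\text{and}\qquad r=\bigcup_{k\in\omega}s_k .
\]

We have $T(U)=\bigcup_{t\in A}T(W_t)$, where $T(W_t)$ contains $t$ and consists of nodes comparable with $t$. Hence $r$ and $\varrho$ are branches of $T(U)$, and every node of $T(U)$ is an initial segment of $r$ or extends a node of some $K_k$. As all nodes of $K_k$ are smaller than $s_k^+=r\rs(m_k+1)$, this gives (C1).

It also shows that $M=\{m_0,m_1,\ldots\}$ and $L_{m_k}=K_k$. Exactly $m_k-k$ numbers below $m_k$ lie outside $M$, and $|K_k|=1+m_k-k$, so (C3) holds. For $k\geq1$, the nodes of $T(U)$ of length $m_{k+1}$ that extend $\ell_k$ are those of $A_k$, which gives (C4).

Finally, a branch $x\neq r$ of $T(U)$ passes through some $K_k$. The nodes of $A$ that extend a node of $K_k$ have length at most $m_{k+1}$, so $x$ extends some $t\in A$. For every other $t'\in A$, the set $W_{t'}\subseteq Q_{t'}$ is disjoint from $Q_t$. Thus $U\cap Q_t=W_t$, and (C2) follows.
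\end{proof}

\begin{lemma}\label{lem_rigid}
If $U'\subseteq U$ are combs with $r_{U'}=r_U$, then $M(U')=M(U)$ and $L_m(U')=L_m(U)$ for all $m$.
\end{lemma}

\begin{proof}
From $T(U')\subseteq T(U)$ we get $L_m(U')\subseteq L_m(U)$ for all $m$, and hence $M(U')\subseteq M(U)$. For $m\in M(U')$, condition (C3) gives
\[
|\{i<m\colon i\notin M(U')\}|=|L_m(U')|-1\le|L_m(U)|-1=|\{i<m\colon i\notin M(U)\}| .
\]
The finite set on the left contains the one on the right, so the two are equal. As $M(U')$ is infinite, it follows that $M(U')=M(U)$. By (C3), the finite sets $L_m(U')\subseteq L_m(U)$ then have the same size for every $m$.
\end{proof}

\begin{lemma}\label{lem_combs_cluster}
The family of combs is clustering.
\end{lemma}

\begin{proof}
Let $\cF$ be a filter base of combs. We use the following observation twice.
\begin{enumerate}
\item[$(\star)$] Suppose that $x_U$ is a branch of $T(U)$ for every $U\in\cF$, and that for each $n$ the node $x_U\rs n$ is constant on a tail of $\cF$. Then these constant values are the initial segments of a sequence that is a branch of $T(U)$ for all $U\in\cF$.
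\end{enumerate}
Indeed, the constant values are comparable because any two tails meet. They belong to every $T(U)$ because $U$ contains a member of every tail.

By (C1), the map $U\mapsto r_U\rs n$ is monotone for each $n$, and hence constant on a tail. So $(\star)$ yields a common branch $r$ of the trees $T(U)$. If $r_U\neq r$ for cofinally many $U\in\cF$, then these $U$ are basic along $r$ by (C2), and Lemma~\ref{lem_cluster} gives a cluster point.

Otherwise, after passing to a tail, we have $r_U=r$ for all $U\in\cF$. Any two members of $\cF$ contain a third. So by Lemma~\ref{lem_rigid}, the numbers $m_k$ and the nodes $\ell_k$ in (C4) are the same for all $U\in\cF$.

Fix $k\geq1$. The set of nodes of $T(U)$ of length $m_{k+1}$ that extend $\ell_k$ can only shrink when $U$ does. Its order type $e(\varrho_U\rs k)+1$ is therefore monotone in $U$, and so constant on a tail. As $e$ is injective, $\varrho_U\rs k$ is constant on that tail.

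Now $(\star)$ yields a common branch $\varrho$ of the trees $T(U)$. It extends $\ell_0$, because every $\varrho_U$ does, so $\varrho\neq r$. By (C2), every $U\in\cF$ is basic along $\varrho$, and Lemma~\ref{lem_cluster} gives a cluster point.
\end{proof}

\begin{prop}\label{prop_pibase}
The space $Y$ has a clustering $\pi$-base.
\end{prop}

\begin{proof}
Let $\cV$ be a maximal disjoint family of open sets that are narrow or wide. Its union is dense. Let $\cP$ consist of the members of $\cW$ inside the narrow sets of $\cV$, together with the combs inside the wide sets of $\cV$. By Lemma~\ref{lem_combs_exist}, this is a $\pi$-base. All members of a filter base in $\cP$ lie in the same member of $\cV$, so $\cP$ is clustering by Lemmas~\ref{lem_narrow} and~\ref{lem_combs_cluster}.
\end{proof}

\subsection{From a $\pi$-base to a base}

Fix a clustering $\pi$-base $\cP$. To obtain a base, we attach a member of $\cP$ to each basic neighbourhood.

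Let $\cB_\infty$ consist of those $W\in\cW$ that, for every $n$, are contained in a member of $\cU_n$. Every filter base in $\cB_\infty$ is Cauchy, so $\cB_\infty$ is clustering.

For $n\geq1$, let $\cB_n$ consist of all sets $U=W\cup J$ with $W\in\cW$ and $J\in\cP$ for which there are distinct nodes $s,t\in S_n$ such that
\begin{equation}\label{eq_pair}
W\subseteq G_s\setminus P_t,\qquad W\cap P_s\neq\emptyset,\qquad J\subseteq P_t\setminus G_s .
\end{equation}
These conditions imply that
\begin{equation}\label{eq_trace}
J=U\cap P_t=U\setminus G_s .
\end{equation}
They also imply that $\max\{s,t\}$ is the largest $u\in S_n$ with $U\cap P_u\neq\emptyset$, since $G_s$ avoids $P_u$ for all $u>s$. Put $\cB=\cB_\infty\cup\bigcup_{n\geq1}\cB_n$.

\begin{lemma}\label{lem_base}
The family $\cB$ is a base for $Y$.
\end{lemma}

\begin{proof}
Let $V$ be an open neighbourhood of a point $y$. For each $m$, let $s_m\in S_m$ be the node with $y\in P_{s_m}$. By Lemma~\ref{lem_strata}, $s_{m+1}$ extends $s_m$.

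Suppose first that $V\subseteq\cl{G_{s_m}}$ for all $m$. Since $\cl{G_{s_{m+1}}}\subseteq G_{s_m}$, we get $V\subseteq G_{s_m}$ for all $m$. So every $W\in\cW$ with $y\in W\subseteq V$ belongs to $\cB_\infty$.

Otherwise, fix $m$ such that $V'=V\setminus\cl{G_{s_m}}$ is non-empty, and put $n=m+1$ and $s=s_n$. By Lemma~\ref{lem_strata}(3), there is $t\in S_n$ with $V'\cap Q_t\neq\emptyset$. Choose $J\in\cP$ inside $V'\cap Q_t$. Then $J\subseteq P_t\setminus G_s$. Moreover, $t\rs m\neq s_m$, because $J$ lies in $G_{t\rs m}$ and avoids $G_{s_m}$.

If $t\rs m>s_m$, then $t>s$, so the neighbourhood $G_s$ of $y$ avoids $P_t$. If $t\rs m<s_m$, then $y\notin G_{t\rs m}\supseteq\cl{G_t}$. In both cases $y\notin\cl{P_t}$, so there is $W\in\cW$ with $y\in W\subseteq(V\cap G_s)\setminus P_t$. Now \eqref{eq_pair} holds, so $W\cup J\in\cB_n$, and $y\in W\cup J\subseteq V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_criterion}]
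By Lemma~\ref{lem_base}, it remains to show that $\cB$ is clustering. Let $\cF\subseteq\cB$ be a filter base. If $\cF\cap\cB_\infty$ is cofinal, we are done. So, passing to a tail, assume that $\cF\cap\cB_\infty=\emptyset$. For each $U\in\cF$ fix $n_U$ with $U\in\cB_{n_U}$, and fix witnesses $W_U,J_U,s_U,t_U$ as in \eqref{eq_pair}.

\smallskip
\emph{Case 1: For some $n$, the sets $U\in\cF$ with $n_U=n$ are cofinal.}
Passing to a cofinal subfamily, we may assume that $n_U=n$ for all $U\in\cF$, and that either $s_U<t_U$ for all $U$ or $s_U>t_U$ for all $U$. The node $\max\{s_U,t_U\}$ is the largest $u\in S_n$ for which $P_u$ meets $U$, so it is monotone in $U$. Passing to a tail, we may assume that it has a constant value $u$.

By \eqref{eq_trace}, either $J_U=U\cap P_u$ for all $U\in\cF$, or $J_U=U\setminus G_u$ for all $U\in\cF$. In both cases the non-empty sets $J_U$ are the traces of $\cF$ on one fixed set. So they form a filter base in $\cP$, and any cluster point of it is a cluster point of $\cF$.

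\smallskip
\emph{Case 2: There is no such $n$.}
Then for every $n$ there is a tail of $\cF$ on which $n_U\geq n$. Let $\mathfrak u$ be an ultrafilter on the set $Y$ that contains $\cF$. For each $U\in\cF$ we have $W_U\in\mathfrak u$ or $J_U\in\mathfrak u$. Passing to a cofinal subfamily, we may assume that the same alternative holds for all $U\in\cF$.

If $W_U\in\mathfrak u$ for all $U$, then $\{W_U\colon U\in\cF\}\subseteq\cW$ is centered. It is Cauchy, because $W_U\subseteq G_{s_U}$ and the lengths $n_U$ of the nodes $s_U$ are unbounded. So it has a cluster point, which is also one of $\cF$.

Now suppose that $J_U\in\mathfrak u$ for all $U$. Consider $U'\subseteq U$ in $\cF$ with $n_{U'}\geq n_U$. As $J_{U'}$ meets $J_U$, the set $P_{t_{U'}}$ meets $P_{t_U}$, so $t_{U'}$ extends $t_U$ by Lemma~\ref{lem_strata}(2). Using \eqref{eq_trace}, we obtain
\[
J_{U'}\subseteq U\cap P_{t_U}=J_U .
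\]
Any two members $U_1,U_2$ of $\cF$ contain a member $U'$ with $n_{U'}\geq n_{U_1},n_{U_2}$. Hence $\{J_U\colon U\in\cF\}$ is a filter base in $\cP$. It has a cluster point, which is again one of $\cF$.
\end{proof}

\section{$G_\delta$-subspaces and branch spaces}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Write $Y=\bigcap_{n\in\omega}O_n$ with all $O_n$ open in $X$. Let $\cB_X$ be a base witnessing that $X$ is base-complete or base-compact, respectively. Put
\[
\cW=\{B\cap Y\colon B\in\cB_X\}\qquad\text{and}\qquad\cU_n=\{B\cap Y\colon B\in\cB_X,\ \operatorname{cl}_X B\subseteq O_n\}.
\]
By regularity, each $\cU_n$ covers $Y$. We check the hypothesis of Theorem~\ref{thm_criterion}.

Let $\{B_i\cap Y\colon i\in I\}$ be a Cauchy subfamily of $\cW$, where $B_i\in\cB_X$. For each $n$, choose $C_n\in\cB_X$ with $\operatorname{cl}_XC_n\subseteq O_n$ such that $C_n$ contains some $B_i\cap Y$. Then $\{B_i\colon i\in I\}\cup\{C_n\colon n\in\omega\}$ is a centered subfamily of $\cB_X$.

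In case (1), this family has a common point $z$. Then $z\in\bigcap_nO_n=Y$, so $z\in B_i\cap Y$ for all $i$.

In case (2), it has a cluster point $z$ in $X$, and again $z\in Y$. As $Y$ is dense, $\operatorname{cl}_XB_i=\operatorname{cl}_X(B_i\cap Y)$. So $z$ lies in the closure of $B_i\cap Y$ in $Y$, for all $i$.
\end{proof}

\subsection{Products}

Base-completeness and base-compactness are preserved by Tychonoff products and by box products. Indeed, add the whole space to the given base of each factor, and consider the base of boxes whose sides come from these bases. A centered family of boxes projects to a centered family in every coordinate, and the closure of a box is the product of the closures of its sides.

We use the terminology of \cite{Pitz} for trees. A \emph{tree} is a partial order with a least element in which the predecessors of each node are well-ordered. It is \emph{special} if it is a countable union of antichains. A \emph{branch} is a maximal chain, and a \emph{ray} is a non-empty down-closed chain without a largest element. A \emph{top} of a ray is a node whose strict predecessors form that ray, and a ray may have several tops. The \emph{ray space} and the \emph{branch space} of a tree $T$ are the sets of its rays and of its branches, viewed as subspaces of $2^T$. In the branch space, the clopen sets $[t]$ of all branches through $t\in T$ form a base.

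Ray spaces and branch spaces are base-complete \cite[\S2.5]{Pitz}, and every end space is homeomorphic to a ray space \cite{KP}. So Theorem~\ref{thm_main}(1) gives:

\begin{cor}\label{cor_trees}
Every $G_\delta$-subspace of a Tychonoff or box product of ray spaces, branch spaces and end spaces is subcompact.\qed
\end{cor}

Even with a single factor, these subspaces need not be ray spaces. The ray space of the chain $\omega_1$ is homeomorphic to $\omega_1+1$. Its open subspace $\omega_1$ is not paracompact, whereas all ray spaces are \cite[\S2.6]{Pitz}.

Completely metrizable spaces are base-compact \cite{AdGM,AL}. So are locally compact Hausdorff spaces, as witnessed by the open sets with compact closure. Hence Theorem~\ref{thm_main}(2) gives:

\begin{cor}\label{cor_metric}
Every dense $G_\delta$-subspace of a Tychonoff or box product of completely metrizable and locally compact Hausdorff spaces is subcompact.\qed
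\end{cor}

For separable factors, a standard closing-off argument removes the density assumption.

\begin{cor}\label{cor_polish}
Every $G_\delta$-subspace of a Tychonoff product of Polish spaces is subcompact.
\end{cor}

\begin{proof}
Let $Y$ be a non-empty $G_\delta$-subspace of $\prod_{i\in I}X_i$, and write $p_A$ for the projection onto the coordinates in $A\subseteq I$. For each $y\in Y$ there is a countable set $A_y\subseteq I$ such that $Y$ contains every point that agrees with $y$ on $A_y$.

Recursively choose countable sets $A_0\subseteq A_1\subseteq\cdots\subseteq I$ and $D_0,D_1,\ldots\subseteq Y$ such that $p_{A_k}(D_k)$ is dense in $p_{A_k}(Y)$ and $A_y\subseteq A_{k+1}$ for all $y\in D_k$. Put $A=\bigcup_kA_k$ and $D=\bigcup_kD_k$. Then $p_A(D)$ is dense in $p_A(Y)$, and $p_A^{-1}(p_A(D))\subseteq Y$. So $Y$ is a dense $G_\delta$-subspace of
\[
\cl{p_A(Y)}\times\prod_{i\notin A}X_i .
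\]
This is again a product of Polish spaces, so Corollary~\ref{cor_metric} applies.
\end{proof}

\subsection{Branch spaces}

To prove Theorem~\ref{thm_branch}, we run the usual construction of a tree base \cite{Nyikos}, and insert a member of a subcompact base between each node and each of its successors.

\begin{proof}[Proof of Theorem~\ref{thm_branch}]
Branch spaces are base-complete, so (1) implies (2).

For the converse, let $X$ be a non-empty subspace of the branch space of a tree $T$, and let the base $\cB$ witness that $X$ is subcompact. The non-empty sets $[t]\cap X$ with $t\in T$ form a nested clopen base $\cN$ of $X$. It contains $X$, and it has no infinite strictly increasing sequence. If $T$ is special, then $\cN$ is a countable union of disjoint families.

For an open set $V\subseteq X$ with at least two points, let $\Pi(V)$ be the set of maximal members of
\[
\{N\in\cN\colon N\neq V\text{ and }N\subseteq B\subseteq V\text{ for some }B\in\cB\}.
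\]
Then $\Pi(V)$ is a partition of $V$ into proper subsets.

We build a tree $T'\subseteq\cN$, ordered by reverse inclusion, level by level. Its root is $X$. The successors of a node $V$ with at least two points are the members of $\Pi(V)$, and singletons have no successors.

At a limit stage, consider a ray $C$ that meets all levels built so far, and put $I=\bigcap C$. For $V\in C$, let $V^+$ be its successor in $C$, and choose $B_V\in\cB$ with $V^+\subseteq B_V\subseteq V$. Whenever $V'\in C$ lies above $V$, we have $\cl{B_{V'}}\subseteq V'\subseteq V^+\subseteq B_V$. So the sets $B_V$ form a regular filter base, and hence $I\neq\emptyset$. As $\cN$ is nested, every $N\in\cN$ that meets $I$ either contains a member of $C$ or is contained in $I$. This leaves three cases.
\begin{itemize}
\item $I$ has at least two points. Then each point of $I$ has a neighbourhood in $\cN$ that does not contain $I$, so $I$ is open. The tops of $C$ are the members of $\Pi(I)$.
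\item $I=\{x\}$ and $x$ is isolated. Then $I\in\cN$, and $I$ is the only top of $C$.
\item $I=\{x\}$ and $x$ is not isolated. Then $C$ is a neighbourhood base at $x$, and $C$ receives no top.
\end{itemize}
The nodes strictly decrease along every chain, so the construction terminates. Incomparable nodes of $T'$ are disjoint.

For $x\in X$, let $b(x)=\{V\in T'\colon x\in V\}$. This is a down-closed chain. By construction, either it has the largest node $\{x\}$, or it is a ray of the third kind above. In both cases $b(x)$ is a branch of $T'$ and a neighbourhood base at $x$. Conversely, every branch of $T'$ has non-empty intersection, so it equals $b(x)$ for some $x$.

Thus $b$ is a bijection from $X$ onto the branch space of $T'$, and it maps each member $V$ of the base $T'$ of $X$ onto $[V]$. So $b$ is a homeomorphism. If $T$ is special, then $T'\subseteq\cN$ is a countable union of disjoint families, and hence is special too.

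The last assertion follows because the non-archimedean spaces are the subspaces of branch spaces \cite[Theorem~2.10]{Nyikos}.
\end{proof}

Together with Corollary~\ref{cor_trees}, this yields the counterpart for branch spaces of the theorem on end spaces in \cite{ABGM}.

\begin{cor}
Every non-empty $G_\delta$-subspace of the branch space of a \textnormal{[}special\textnormal{]} tree is homeomorphic to the branch space of a \textnormal{[}special\textnormal{]} tree.\qed
\end{cor}

\end{document}
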